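\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{otherth}{Theorem}
\renewcommand{\theotherth}{\Alph{otherth}}
\newtheorem{otherl}[otherth]{Lemma}

\newcommand{\Bn}{\mathbb{B}_n}
\newcommand{\Sn}{\mathbb{S}_n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Area operators on Bergman spaces: a short proof]
{A short proof of the boundedness criteria for area operators on Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32A36, 42B25, 47B38}
\keywords{Area operator, Bergman space, Carleson measure, maximal function}

\begin{abstract}
Lv, Pau and Wang determined when an area operator maps $A^p_\alpha(\Bn)$
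boundedly into $L^q(\Sn)$, for all $0<p,q<\infty$. We give a short,
self-contained proof of their theorem, norm estimates included. All ranges of
exponents are reduced at once to one inequality for positive sequences, and in
the hard range $q<p$ this inequality is tested on an explicit sequence. The
proof uses neither the Khinchine--Kahane inequalities, nor duality or
factorization of tent spaces, nor any embedding theorem for Hardy or Bergman
spaces.
\end{abstract}

\maketitle

\section{Introduction}

Denote by $\Bn$ the unit ball of $\mathbb C^n$, by $\Sn$ its boundary, and by
$V$ and $\sigma$ the normalized volume and surface measures. For $\alpha>-1$,
let $V_\alpha$ be the probability measure proportional to
$(1-|z|^2)^\alpha dV(z)$. The holomorphic functions in $L^p(V_\alpha)$ form the
Bergman space $A^p_\alpha$. Each $\zeta\in\Sn$ is the vertex of the Kor\'anyi
region
\[
\Gamma(\zeta)=\{z\in\Bn:|1-\langle z,\zeta\rangle|<1-|z|^2\}.
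\]
An exponent $s>0$ and a positive Borel measure $\mu$ on $\Bn$ (finite on
compact sets, as usual) determine the area operator
\[
A_{\mu,s}f(\zeta)=\left(\int_{\Gamma(\zeta)}|f(z)|^s\,
\frac{d\mu(z)}{(1-|z|)^n}\right)^{1/s}.
\]

For Hardy spaces of the disc, these operators were investigated by Cohn
\cite{Co} and by Gong, Lou and Wu \cite{GLW}. Wu \cite{Wu06,Wu11} treated
Bergman spaces of the disc, except in the range $q<\min\{p,s\}$. Lv, Pau and
Wang \cite{LPW} then settled all exponents in all dimensions. Their answer
involves the averages
\[
\rho_{\alpha,\mu}(z,r)=\frac{\mu(D(z,r))}{V_\alpha(D(z,r))}
\]
over the balls $D(z,r)$ of the Bergman metric. Carleson measures are recalled
in Section~\ref{pre}.

\begin{theorem}[Lv, Pau and Wang]\label{main}
Let $\alpha>-1$ and $0<p,q,r,s<\infty$, and write
$\rho=\rho_{\alpha,\mu}(\cdot,r)$. The boundedness of
$A_{\mu,s}:A^p_\alpha\to L^q(\Sn)$ is equivalent to the following condition.
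\begin{enumerate}
\item[(a)] For $p\le\min\{s,q\}$: the function
\[
F_\mu(z)=\rho(z)\,(1-|z|)^{-\frac{(n+1+\alpha)(s-p)}{p}-\frac{n(q-s)}{q}}
\]
is bounded on $\Bn$.
\item[(b)] For $s<p\le q$: the measure $d\nu=\rho^{\frac p{p-s}}dV_\alpha$ is
$\frac{p(q-s)}{q(p-s)}$-Carleson.
\item[(c)] For $p>\max\{s,q\}$: the function
\[
G_\mu(\zeta)=\int_{\Gamma(\zeta)}\rho(z)^{\frac p{p-s}}
\frac{dV_\alpha(z)}{(1-|z|)^n}
\]
lies in $L^{\frac{q(p-s)}{s(p-q)}}(\Sn)$.
\item[(d)] For $q<p\le s$: the function
\[
H_\mu(\zeta)=\sup_{z\in\Gamma(\zeta)}\rho(z)\,(1-|z|)^{\frac{(1+\alpha)(p-s)}p}
\]
lies in $L^{\frac{pq}{s(p-q)}}(\Sn)$.
\end{enumerate}
\end{theorem}

Part (d) is stated as it is proved in \cite[Theorem 3.5]{LPW}. The introduction
of that preprint has $s-p$ for $p-s$ in the definition of $H_\mu$. This is a
misprint: for $p<s$, the measure $\mu=V_\alpha$ satisfies the printed condition
but not (d).

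The proof in \cite{LPW} obtains (b) from three embedding theorems: those of
Luecking for Hardy and for Bergman spaces, and that of Carleson, H\"ormander
and Duren. For (c) and (d) it follows \cite{MPPW}, combining atomic
decomposition, the inequalities of Khinchine and Kahane, and the duality and
factorization of tent sequence spaces. The later variants known to us, such as
\cite{AG,ATTY,Ch,ZG}, use the same kind of machinery for $q<p$.

Here we quote only the basic geometry of the ball, the sub-mean value
inequality, the Forelli--Rudin estimate and the scalar Hardy--Littlewood
maximal theorem. The main point is that the duality and factorization argument
can be replaced by writing down a nearly extremal sequence
(Lemma~\ref{key}). Its verification in case (c) rests on the trivial fact that
a function with values in $[0,1]$ which has one large moment has all its
moments large. The same fact replaces the inequalities of Khinchine and Kahane
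(Lemma~\ref{signs}).

Several ideas are borrowed. Testing on kernel sums with random signs is
Luecking's method \cite{Lu}, and reversing one sign is the reflection argument
familiar from random series \cite{Ka}. Lemma~\ref{caps} is a form of a result
of Frazier and Jawerth \cite{FJ} and of the change of aperture in \cite{CMS}.
Lemma~\ref{kernels} is the easy half of the Coifman--Rochberg decomposition
\cite{CR}, and the covering argument in Theorem~\ref{thb} is the classical one
for Carleson measures. All of these are proved below. Finally, Verbitsky
\cite{Ve} studied dyadic sequence inequalities of the type we reduce to, by
means of vector-valued maximal inequalities and Pisier's factorization lemma.
We claim no novelty for the statement of Lemma~\ref{key}, only for the direct
route through it.

Section~\ref{pre} contains the tools, and Section~\ref{proof} proves
Theorem~\ref{main} with two-sided estimates for the operator norm.

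\medskip
\textit{Conventions.} The constants implicit in $\lesssim$ and $\asymp$ depend
only on $n,\alpha,p,q,r,s$ and on the fixed parameters of the statement at
hand. We write $\delta(z)=1-|z|$, $\|\cdot\|_t$ for the quasinorm of
$L^t(\sigma)$, $t'$ for the exponent conjugate to $t$, and $\|A_{\mu,s}\|$ for
the norm, possibly infinite, of $A_{\mu,s}:A^p_\alpha\to L^q(\Sn)$.

We assume throughout that $\mu(\{0\})=0$. This loses nothing in
Theorem~\ref{main}. The origin lies in no $\Gamma(\zeta)$, so a mass there does
not affect $A_{\mu,s}$. It adds to $\rho$ a bounded function of compact
support, so it does not affect conditions (a)--(d) either.

\section{Preliminaries}\label{pre}

\subsection{Carleson measures and the maximal function}

The function $d(z,w)=|1-\langle z,w\rangle|^{1/2}$ obeys the triangle
inequality on the closed ball. For $\xi\in\Sn$ and $h>0$ put
\[
B_h(\xi)=\{z\in\Bn:d(z,\xi)^2<h\},\qquad
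J_h(\xi)=\{\zeta\in\Sn:d(\zeta,\xi)^2<h\}.
\]
We call $J_h(\xi)$ a \emph{cap}. Its measure is comparable to $\min\{h,1\}^n$;
see \cite[\S5.1]{Ru} for these facts. A measure $\nu$ on $\Bn$ is
\emph{$\kappa$-Carleson} when
\[
\|\nu\|_{CM_\kappa}=\sup_{\xi,h}h^{-n\kappa}\nu(B_h(\xi))<\infty .
\]
Let $Mw(\zeta)$ be the supremum of the averages of $|w|$ over the caps
containing $\zeta$.

\begin{otherth}[{\cite[\S5.2]{Ru}}]\label{HL}
The operator $M$ is bounded on $L^t(\sigma)$ for $1<t\le\infty$.
\end{otherth}

\subsection{Lattices}

We use the following standard estimates
\cite[Lemmas 1.24, 2.20 and 2.24]{Zh}. For a fixed radius $\tau$, a point
$w\in D(z,\tau)$ and a holomorphic function $f$,
\begin{gather}
\delta(w)\asymp\delta(z)\asymp d(z,w)^2,\qquad
V_\alpha(D(z,\tau))\asymp\delta(z)^{n+1+\alpha},\label{local}\\
|f(z)|^p\,\delta(z)^{n+1+\alpha}\lesssim\int_{D(z,\tau)}|f|^p\,dV_\alpha.
\label{submean}
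\end{gather}

Fix a maximal set $\{a_k\}$ of points at mutual Bergman distance at least
$r/2$, and put $\delta_k=\delta(a_k)$ and $D_k=D(a_k,2r)$. Assigning each point
to the nearest $a_k$, with ties going to the least index, partitions $\Bn$ into
Borel cells $U_k\subset D(a_k,r/2)$ such that
\begin{equation}\label{cells}
D(a_k,r/4)\subset U_k\subset D(z,r)\subset D_k\qquad(z\in U_k).
\end{equation}
The balls $D_k$ have bounded overlap. Indeed, the cells $U_k$ with $z\in D_k$
are disjoint subsets of $D(z,3r)$, each of volume comparable to that of
$D(z,3r)$.

Let $I(z)=\{\zeta\in\Sn:z\in\Gamma(\zeta)\}$, and write $a_k=|a_k|\xi_k$ with
$\xi_k\in\Sn$. If $z\in D_k$ and $\zeta\in I(z)$, then each of $d(\zeta,z)$,
$d(z,a_k)$ and $d(a_k,\xi_k)$ is $\lesssim\delta_k^{1/2}$. So there is a
constant $L$ such that
\begin{equation}\label{shadow}
D_k\subset B_{L\delta_k}(\xi_k),\qquad
I(z)\subset J_k:=J_{L\delta_k}(\xi_k)\quad(z\in D_k).
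\end{equation}
We write $\chi_k=\one_{J_k}$, $\sigma_k=\sigma(J_k)$, and $\langle w\rangle_k$
for the average of $w$ over $J_k$. For $z=|z|\xi\ne0$, the inequality
$d(z,\zeta)^2\le1-|z|+|z|\,d(\xi,\zeta)^2$ shows that
$I(z)\supset J_{\delta(z)}(\xi)$. Hence
\begin{equation}\label{size}
\sigma(I(z))\asymp\sigma_k\asymp\delta_k^n\qquad(z\in D_k\setminus\{0\}).
\end{equation}

We shall also use Vitali's selection. Run through a finite set $\Lambda$ of
indices in order of decreasing $\delta_k$, and keep $k$ if $J_k$ misses the caps
already kept. This gives $S\subset\Lambda$ such that the caps $J_i$, $i\in S$,
are disjoint, and each $J_k$, $k\in\Lambda$, meets one of them with
$\delta_i\ge\delta_k$. By the triangle inequality and \eqref{shadow},
\begin{equation}\label{vitali}
\bigcup_{k\in\Lambda}J_k\subset\bigcup_{i\in S}J_{9L\delta_i}(\xi_i),\qquad
\bigcup_{k\in\Lambda}U_k\subset\bigcup_{i\in S}B_{9L\delta_i}(\xi_i).
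\end{equation}

\subsection{Moments and random signs}

If $0\le u\le1$ on a probability space and $a,b>0$, then
\begin{equation}\label{moment}
\E\,u^b\ge(\E\,u^a)^{\max\{1,b/a\}}.
\end{equation}
For $b\le a$ this holds because $u^b\ge u^a$, and for $b>a$ it is Jensen's
inequality.

\begin{lemma}\label{signs}
Let $h_1,\dots,h_N$ be continuous functions on $\Bn$, let $\omega$ be a
positive Borel measure, and let $s,t>0$. If $\E$ is the average over
$\eps\in\{-1,1\}^N$, then
\[
\Big(\int\max_k|h_k|^s\,d\omega\Big)^t\le
2^{\max\{1,t\}}\,\E\Big(\int\Big|\sum_k\eps_kh_k\Big|^sd\omega\Big)^t .
\]
\end{lemma}

\begin{proof}
Put $h=\max_k|h_k|$, $h_\eps=\sum_k\eps_kh_k$ and $X=\int h^sd\omega$. By
monotone convergence we may assume $0<X<\infty$. Fix $z$ and an index at which
the maximum $h(z)$ is attained. Reversing the sign with that index moves
$h_\eps(z)$ by a distance $2h(z)$. So $|h_\eps(z)|\ge h(z)$ for at least half
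of all $\eps$, and therefore
\[
u(\eps)=\frac1X\int_{\{|h_\eps|\ge h\}}h^s\,d\omega\in[0,1]
\]
has $\E\,u\ge1/2$. Since $\int|h_\eps|^sd\omega\ge Xu(\eps)$, the claim follows
from \eqref{moment}.
\end{proof}

\subsection{Large parts of caps}

\begin{lemma}\label{caps}
Let $0<t<\infty$, $\eta>0$ and $c_k\ge0$. If $0\le\varphi_k\le\chi_k$ and
$\int\varphi_k\,d\sigma\ge\eta\sigma_k$ whenever $c_k>0$, then
\[
\Big\|\sum_kc_k\chi_k\Big\|_t\lesssim\Big\|\sum_kc_k\varphi_k\Big\|_t .
\]
\end{lemma}

\begin{proof}
We may assume that the sums are finite and that the $c_k$ in them are positive.
Put $\Psi=\sum c_k\chi_k$ and $\Phi=\sum c_k\varphi_k$. If $t\ge1$, then for
every $w\ge0$ Theorem~\ref{HL} gives
\[
\int\Psi w\,d\sigma=\sum_kc_k\sigma_k\langle w\rangle_k
\le\frac1\eta\int\Phi\,Mw\,d\sigma\lesssim\|\Phi\|_t\|w\|_{t'},
\]
which is the claim.

If $t<1$, let $W=(M(\Phi^{t/2}))^{2/t}$. Then $W>0$, and
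$\|W\|_t\lesssim\|\Phi\|_t$ by Theorem~\ref{HL} on $L^2$. Let $m_k$ be the
probability measure proportional to $\varphi_k\,d\sigma$. On $J_k$ we have
$\int\Phi^{t/2}dm_k\le\eta^{-1}W^{t/2}$. Negative powers are decreasing and
convex, so on $J_k$
\[
W^{t-1}\lesssim\Big(\int\Phi^{t/2}dm_k\Big)^{2(t-1)/t}
\le\int\Phi^{t-1}dm_k
\lesssim\frac1{\sigma_k}\int_{\{\Phi>0\}}\varphi_k\Phi^{t-1}d\sigma .
\]
Integrate over $J_k$, multiply by $c_k$ and sum, to get
$\int\Psi W^{t-1}d\sigma\lesssim\int\Phi^td\sigma$. It remains to integrate the
pointwise inequality $\Psi^t\le W^t+\Psi W^{t-1}$.
\end{proof}

In particular, if $\omega$ is a positive Borel measure with $\omega(\{0\})=0$
and $Y_k\subset D_k$ are Borel sets, then
\begin{equation}\label{cones}
\Big\|\sum_kc_k\,\omega(Y_k\cap\Gamma(\cdot))\Big\|_t\asymp
\Big\|\sum_kc_k\,\omega(Y_k)\chi_k\Big\|_t .
\end{equation}
Indeed, when $\omega(Y_k)>0$, the function
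$\varphi_k=\omega(Y_k\cap\Gamma(\cdot))/\omega(Y_k)$ is at most $\chi_k$ by
\eqref{shadow}. Its integral is comparable to $\sigma_k$ by Fubini's theorem and
\eqref{size}.

\subsection{Sums of Bergman kernels}

We recall the Forelli--Rudin estimate.

\begin{otherl}[{\cite[Theorem 1.12]{Zh}}]\label{FR}
For $a>-1$, $\gamma>n+1+a$ and $z\in\Bn$,
\[
\int_{\Bn}\frac{\delta(w)^a\,dV(w)}{|1-\langle z,w\rangle|^\gamma}
\lesssim\delta(z)^{n+1+a-\gamma}.
\]
\end{otherl}

Let $m$ be the least integer exceeding $n+1+(n+1+\alpha)/p$, and put
\[
f_k(z)=\Big(\frac{\delta_k}{1-\langle z,a_k\rangle}\Big)^m .
\]
By \eqref{local}, $|f_k|\asymp1$ on $D_k$.

\begin{lemma}\label{kernels}
For all $x_k\ge0$ we have
$\int(\sum_kx_k|f_k|)^p\,dV_\alpha\lesssim\sum_kx_k^p\,\delta_k^{n+1+\alpha}$.
\end{lemma}

\begin{proof}
Put $v_k=|f_k|^{1/m}$ and $\theta=(1+\alpha)/(2p)$. For $w\in U_k$ we have
$d(a_k,w)^2\asymp\delta_k\le d(z,a_k)^2$, hence $d(z,w)\lesssim d(z,a_k)$. As
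$V(U_k)\asymp\delta_k^{n+1}$, Lemma~\ref{FR} gives
\[
\sum_k\delta_k^{-\theta}v_k(z)^{n+1+\theta}\lesssim
\int_{\Bn}\frac{dV(w)}{|1-\langle z,w\rangle|^{n+1+\theta}}
\lesssim\delta(z)^{-\theta}.
\]
With $\gamma=p(m-n-1-\theta)$, it follows that
\[
\Big(\sum_kx_kv_k^m\Big)^p
\lesssim\delta^{-\theta p}\sup_kx_k^p\delta_k^{\theta p}v_k^\gamma
\le\sum_kx_k^p\delta_k^{\theta p}\,\delta^{-\theta p}v_k^\gamma .
\]
Since $\alpha-\theta p>-1$ and $\gamma>n+1+\alpha-\theta p$, Lemma~\ref{FR} also
gives
$\int\delta^{-\theta p}v_k^\gamma\,dV_\alpha\lesssim\delta_k^{n+1+\alpha-\theta p}$.
\end{proof}

\section{The proof of the main result}\label{proof}

We make one reduction, valid for all exponents, and then take the four cases in
order. Put $P=p/s$ and $Q=q/s$. For nonnegative sequences $c$ and $y$ let
\[
T_cy=\sum_kc_ky_k\chi_k,\qquad
\|y\|=\Big(\sum_ky_k^P\sigma_k\Big)^{1/P},\qquad
K(c)=\sup_{\|y\|\le1}\|T_cy\|_Q .
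\]
The measure $\mu$ enters through
\[
b=\rho\,\delta^{(1+\alpha)(p-s)/p},\qquad
b_k^-=\inf_{U_k}b,\qquad b_k^+=\sup_{U_k}b .
\]

\begin{proposition}\label{reduction}
If $b_k^-\lesssim c_k\lesssim b_k^+$ for all $k$, then
$\|A_{\mu,s}\|^s\asymp K(c)$.
\end{proposition}

\begin{proof}
Since $K$ is increasing and homogeneous, it is enough to show that
$K(b^+)\lesssim\|A_{\mu,s}\|^s\lesssim K(b^-)$. Relate nonnegative sequences
$x$ and $y$ by $y_k=x_k^s\delta_k^{(1+\alpha)/P}$. On $U_k$ we have
$b(z)\asymp\mu(D(z,r))\,\delta_k^{-n-(1+\alpha)/P}$. So \eqref{cells} and
\eqref{size} give
\begin{equation}\label{dictionary}
\|y\|^P\asymp\sum_kx_k^p\delta_k^{n+1+\alpha},\qquad
\frac{x_k^s\mu(U_k)}{\delta_k^n}\lesssim b_k^-y_k,\qquad
b_k^+y_k\lesssim\frac{x_k^s\mu(D_k)}{\delta_k^n}.
\end{equation}

Given $f\in A^p_\alpha$, take $x_k=\sup_{U_k}|f|$. By \eqref{submean} and the
bounded overlap of the $D_k$, we have $\|y\|\lesssim\|f\|_{A^p_\alpha}^s$. By
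\eqref{shadow} and \eqref{dictionary}, $(A_{\mu,s}f)^s\lesssim T_{b^-}y$. Thus
$\|A_{\mu,s}\|^s\lesssim K(b^-)$.

Conversely, let $y$ be finitely supported and put $f_\eps=\sum_k\eps_kx_kf_k$.
Lemma~\ref{kernels} gives $\|f_\eps\|_{A^p_\alpha}^s\lesssim\|y\|$ for every
choice of signs. By bounded overlap,
$\sum_kx_k^s\one_{D_k}\lesssim\max_k|x_kf_k|^s$. Hence Lemma~\ref{signs}, with
$d\omega=\one_{\Gamma(\zeta)}\delta^{-n}d\mu$, yields
\[
\Big(\sum_k\frac{x_k^s}{\delta_k^n}\,\mu(D_k\cap\Gamma(\zeta))\Big)^Q
\lesssim\E\,\big(A_{\mu,s}f_\eps(\zeta)\big)^q .
\]
Integrating in $\zeta$ and using \eqref{cones} and \eqref{dictionary}, we obtain
\[
\|T_{b^+}y\|_Q^Q\lesssim\E\,\|A_{\mu,s}f_\eps\|_q^q
\lesssim\|A_{\mu,s}\|^q\,\|y\|^Q .
\]
By monotone convergence, $K(b^+)\lesssim\|A_{\mu,s}\|^s$.
\end{proof}

\begin{theorem}\label{tha}
If $p\le\min\{s,q\}$, then $\|A_{\mu,s}\|^s\asymp\sup_{\Bn}F_\mu$.
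\end{theorem}

\begin{proof}
Here $P\le1$ and $Q/P\ge1$. So $(T_cy)^P\le\sum_k(c_ky_k)^P\chi_k$, and
Minkowski's inequality in $L^{Q/P}$ gives
$\|T_cy\|_Q^P\le\sum_k(c_ky_k)^P\sigma_k^{P/Q}$. Equality holds when $y$ has a
single nonzero term. Thus $K(c)=\sup_kc_k\sigma_k^{1/Q-1/P}$. Take $c=b^+$ and
note that $F_\mu=b\,\delta^{n(1/Q-1/P)}$.
\end{proof}

When $p>s$, the measure $d\nu=\rho^{P'}dV_\alpha$ is comparable to
$b^{P'}\delta^{-1}dV$, and $\int_{U_k}\delta^{-1}dV\asymp\sigma_k$. So
Proposition~\ref{reduction} applies to the sequence
\begin{equation}\label{cnu}
c_k=\big(\nu(U_k)/\sigma_k\big)^{1/P'},
\end{equation}
which we use in cases (b) and (c).

\begin{theorem}\label{thb}
If $s<p\le q$ and $\kappa=\frac{p(q-s)}{q(p-s)}$, then
$\|A_{\mu,s}\|^s\asymp\|\nu\|_{CM_\kappa}^{(p-s)/p}$.
\end{theorem}

\begin{proof}
Here $1<P\le Q$ and $\kappa=P'/Q'\ge1$. Take $c$ from \eqref{cnu}. Since
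$\int w\,T_cy\,d\sigma=\sum_kc_k\langle w\rangle_k\,y_k\sigma_k$, the converse
of H\"older's inequality shows that $K(c)^{P'}$ is the best constant $C$ in
\begin{equation}\label{dual}
\sum_k\nu(U_k)\langle w\rangle_k^{P'}\le C\|w\|_{Q'}^{P'}\qquad(w\ge0).
\end{equation}

If $U_k$ meets $B_h(\xi)$, then $\delta_k\lesssim h$. By \eqref{shadow} and the
triangle inequality, $J_k$ is then contained in $J=J_{L_1h}(\xi)$, for a
suitable constant $L_1$. Taking $w=\one_J$ in \eqref{dual} gives
$\nu(B_h(\xi))\le C\sigma(J)^\kappa\lesssim Ch^{n\kappa}$. Hence
$\|\nu\|_{CM_\kappa}\lesssim C$.

Conversely, let $\Lambda$ be a finite set of indices with
$\langle w\rangle_k>\lambda$. The caps selected in \eqref{vitali} are disjoint
and lie in $\{Mw>\lambda\}$. As $\kappa\ge1$,
\[
\sum_{k\in\Lambda}\nu(U_k)\lesssim\|\nu\|_{CM_\kappa}\sum_{i\in S}\sigma_i^\kappa
\le\|\nu\|_{CM_\kappa}\,\sigma\{Mw>\lambda\}^\kappa .
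\]
Apply this with $\lambda=2^j$, $j\in\mathbb Z$, and use $\kappa\ge1$ again. The
left side of \eqref{dual} is at most a constant times
\[
\|\nu\|_{CM_\kappa}\sum_j\big(2^{jQ'}\sigma\{Mw>2^j\}\big)^\kappa
\lesssim\|\nu\|_{CM_\kappa}\|Mw\|_{Q'}^{P'} .
\]
Theorem~\ref{HL} now gives $C\lesssim\|\nu\|_{CM_\kappa}$.
\end{proof}

In the two remaining cases $Q<P$. Define $R$ by $1/R=1/Q-1/P$, that is,
$R=\frac{pq}{s(p-q)}$, and put
\[
N_c=\Big(\sum_kc_k^{P'}\chi_k\Big)^{1/P'}\quad\text{if }P>1,\qquad
N_c=\sup_kc_k\chi_k\quad\text{if }P\le1 .
\]

\begin{lemma}\label{key}
If $Q<P$, then $K(c)\asymp\|N_c\|_R$ for every nonnegative sequence $c$.
\end{lemma}

\begin{proof}
For every $P$ we have $T_cy\le N_c\,(\sum_ky_k^P\chi_k)^{1/P}$, so H\"older's
inequality gives $K(c)\le\|N_c\|_R$.

For the converse we may assume, by monotone convergence, that $c\ne0$ is
finitely supported. We discard the indices with $c_k=0$. It suffices to find
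$y$ such that
\begin{equation}\label{goal}
\int N_c^R\,d\sigma\lesssim\|y\|^P\lesssim\int(T_cy)^Q\,d\sigma .
\end{equation}
Indeed, the second inequality gives $\|y\|^{P-Q}\lesssim K(c)^Q$, that is,
$\|y\|^P\lesssim K(c)^R$, and the first then completes the proof.

\smallskip
\emph{The case $P>1$.} Put $G=\sum_kc_k^{P'}\chi_k$ and $t=R/P'$, so that
$N_c^R=G^t$. Choose
\[
y_k=c_k^{P'-1}\,\langle G^{t-1}\rangle_k^{1/P}.
\]
Then
\[
\|y\|^P=\sum_kc_k^{P'}\int_{J_k}G^{t-1}d\sigma=\int G^t\,d\sigma,
\]
which is the first half of \eqref{goal}. By Chebyshev's inequality, the set
\[
E_k=\{\zeta\in J_k:G(\zeta)^{t-1}\le2\langle G^{t-1}\rangle_k\}
\]
has measure at least $\sigma_k/2$. Write $\sum_kc_k^{P'}\one_{E_k}=uG$ with
$0\le u\le1$. Since $1+(t-1)/P=t/Q$, on $\{G>0\}$ we have
\[
T_cy=\sum_kc_k^{P'}\langle G^{t-1}\rangle_k^{1/P}\chi_k
\gtrsim G^{(t-1)/P}\sum_kc_k^{P'}\one_{E_k}=u\,G^{t/Q}.
\]
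Lemma~\ref{caps} says that $\int u^tG^td\sigma\gtrsim\int G^td\sigma$. By
\eqref{moment}, applied to the probability measure proportional to
$G^td\sigma$, the same holds with $u^Q$ in place of $u^t$. Therefore
\[
\int(T_cy)^Qd\sigma\gtrsim\int u^QG^t\,d\sigma\gtrsim\int G^t\,d\sigma=\|y\|^P .
\]

\smallskip
\emph{The case $P\le1$.} For each $j\in\mathbb Z$, apply Vitali's selection to
$\Lambda_j=\{k:2^j\le c_k<2^{j+1}\}$ to obtain $S_j$, and let $S=\bigcup_jS_j$.
Choose
\[
y_k=c_k^{R/P}\quad(k\in S),\qquad y_k=0\quad(k\notin S).
\]
By \eqref{vitali},
\[
\int N_c^R\,d\sigma\le\sum_j2^{(j+1)R}\,\sigma\Big(\bigcup_{k\in\Lambda_j}J_k\Big)
\lesssim\sum_{k\in S}c_k^R\sigma_k=\|y\|^P .
\]
For each $j$, a point of $\Sn$ lies in at most one cap $J_k$ with $k\in S_j$.
Summing a geometric series and using $R=Q(1+R/P)$, we get
\[
\sum_{k\in S}c_k^R\chi_k\lesssim\max_{k\in S}c_k^R\chi_k
=\max_{k\in S}(c_ky_k)^Q\chi_k\le(T_cy)^Q .
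\]
Integration gives the second half of \eqref{goal}.
\end{proof}

\begin{theorem}\label{thc}
If $p>\max\{s,q\}$ and $t=\frac{q(p-s)}{s(p-q)}$, then
$\|A_{\mu,s}\|^s\asymp\|G_\mu\|_t^{(p-s)/p}$.
\end{theorem}

\begin{proof}
Take $c$ from \eqref{cnu}, and note that $t=R/P'$. We have
$G_\mu\asymp\sum_k\sigma_k^{-1}\nu(U_k\cap\Gamma(\cdot))$, so \eqref{cones}
gives
\[
\|G_\mu\|_t\asymp\Big\|\sum_kc_k^{P'}\chi_k\Big\|_t=\|N_c\|_R^{P'}.
\]
Apply Lemma~\ref{key} and Proposition~\ref{reduction}.
\end{proof}

\begin{theorem}\label{thd}
If $q<p\le s$, then $\|A_{\mu,s}\|^s\asymp\|H_\mu\|_R$, where
$R=\frac{pq}{s(p-q)}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{key} and Proposition~\ref{reduction}, both $\|N_{b^-}\|_R$ and
$\|N_{b^+}\|_R$ are comparable to $\|A_{\mu,s}\|^s$. Since
$H_\mu(\zeta)=\sup_{\Gamma(\zeta)}b$, \eqref{shadow} gives $H_\mu\le N_{b^+}$.
On the other hand, $H_\mu\ge b_k^-$ on $I(z)$ for any
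$z\in U_k\setminus\{0\}$. By \eqref{shadow} and \eqref{size}, this gives
$(b_k^-)^{R/2}\lesssim\langle H_\mu^{R/2}\rangle_k$. Hence
$N_{b^-}^{R/2}\lesssim M(H_\mu^{R/2})$, and Theorem~\ref{HL} on $L^2$ yields
$\|N_{b^-}\|_R\lesssim\|H_\mu\|_R$.
\end{proof}

Theorems \ref{tha}, \ref{thb}, \ref{thc} and \ref{thd} contain parts (a), (b),
(c) and (d) of Theorem~\ref{main}, respectively.

\end{document}
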